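# Efficient estimation for locally stationary processes without a model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A time-varying moment of a locally stationary process can be estimated by local averaging, which needs no model, or by local likelihood, which needs the correct model and can have a much smaller variance. We show that under integrated squared error one does not have to choose. A single explicit estimator attains the exact asymptotic minimax risk in every regular locally stationary model and for every Sobolev smoothness $\beta\ge1$. This risk is Pinsker's constant with the Cramér–Rao bound as noise level. The estimator is not told the model, its dimension, the innovation law, the dependence or the smoothness. The main tool is an oracle inequality that needs only finitely many moments and polynomial decay of the functional dependence measure.

## 1 Introduction

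This paper determines how much is lost when a locally stationary process is analysed without a model. Suppose that $X_{1,n},\dots,X_{n,n}$ is close, near each rescaled time $u$, to a stationary process $\tilde X_t(u)$. The target is a curve
$$G(u)=\mathbb E\,g(\tilde X_0(u),\tilde X_{-1}(u),\dots),$$
such as a time-varying mean, covariance or characteristic function.

There are two established routes. The first assumes a parametric family with a parameter curve $\theta(u)$ and maximizes a local likelihood or contrast [1, 8, 10, 24]. The second, developed by Dahlhaus and Richter [9], averages $g$ locally and selects the bandwidth from the data. It needs no model, but its variance is governed by the long-run variance of $g$, which can exceed the Cramér–Rao bound by an arbitrarily large factor. For a stationary sample this gap cannot be closed. By Hájek's theorem [18], no estimator is locally asymptotically minimax in two nested models with different information bounds.

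We show that under local stationarity the gap closes completely. We construct one estimator with the following property. In every regular model, and for every $\beta\ge1$, its maximal risk over a local Sobolev ball of squared radius $Q$ is asymptotically
$$r_n^*=\big((2\beta+1)Q\big)^{1/(2\beta+1)}\Big(\frac{\beta\,V}{\pi(\beta+1)\,n}\Big)^{2\beta/(2\beta+1)}.\tag{1.1}$$
Here $V$ is the integrated Cramér–Rao bound of that model. No estimator does better, even one that knows the model, $\beta$ and $Q$.

The reason is that the nonstationarity reveals the model. If the law of the process moves within a $p$-dimensional family, the mean curves of all statistics are driven by the same $p$ functions. Locally in time, their high-frequency Fourier coefficients then lie close to a $p$-dimensional subspace. The number of relevant frequencies grows with $n$, so this subspace can be learnt. Statistics that do not respond to it can serve as control variates. Our estimator does this implicitly, by one penalized regression in each frequency band.

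The optimality results of [9] and [24] compare bandwidths for a given local estimator. The Gaussian theory of Butucea, Meister and Rohde [5] compares all procedures, but within a known model class. The constant (1.1) is due to Pinsker [23]; see [12] for heteroscedastic regression and [16] for locally asymptotically normal models. Adaptation to an unknown innovation density is classical [3, 19], and Linton and Xiao [20] obtained it for nonparametric regression. In those results the regression or autoregression structure is known. To our knowledge, efficiency with no structural knowledge has not been shown before.

The construction borrows several ideas. It uses Mallows' risk estimate [21] in frequency blocks, as in [6, 11]. Without its penalty and constraint, the rule in one block is an Efron–Morris type shrinkage rule [13]; Matsuda [22] used the blockwise Efron–Morris estimator in a multivariate Gaussian sequence model. The $\ell^1$ penalty is handled by the basic inequality familiar from the Lasso, cf. [17]. That sufficiently many moment conditions recover the Fisher information is known for a given model [7, 14]. The lower bound uses van Trees' inequality as in [2, 15].

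Section 2 sets out the framework and the efficiency bound. Section 3 defines the estimator and gives the oracle inequality. Section 4 contains the efficiency theorems, and Section 5 concludes. All proofs are in the Appendix, Section 6.

## 2 The model and its efficiency bound

### 2.1 Local stationarity

Fix an integer $M\ge1$. For $y=(y_0,y_1,\dots)$ put $|y|_*=\sum_i(1+i)^{-2}|y_i|$.

**Definition 2.1.** The norm $\|\varphi\|_{\mathcal H}$ is the smallest $C$ such that $|\varphi(0)|\le C$ and
$$|\varphi(y)-\varphi(y')|\le C\,|y-y'|_*\,(1+|y|_*+|y'|_*)^{M-1}.$$
We write $\varphi\in\mathcal H$ if it is finite.

This class contains the statistics of order $M$ considered in [9]. Let $(\varepsilon_t)$ be i.i.d., and let $\tilde X_t(u)=H(u,\varepsilon_t,\varepsilon_{t-1},\dots)$. Write $\tilde X_t^*(u)$ for the version in which $\varepsilon_0$ is replaced by an independent copy. With $q=4M$, the functional dependence measure [26] is
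$$\delta(k)=\sup_u\|\tilde X_k(u)-\tilde X_k^*(u)\|_q .$$

**Assumption 2.2.** There are $D,a>0$ such that for all $u,v\in[0,1]$, $1\le t\le n$ and $L\ge0$,
$$\|\tilde X_0(u)\|_q\le D,\qquad \|\tilde X_0(u)-\tilde X_0(v)\|_q\le D|u-v|^{1/2},$$
$$\|X_{t,n}-\tilde X_t(t/n)\|_q\le Dt^{-1/2},\qquad \sum_{k\ge L}\delta(k)\le D(1+L)^{-a}.$$

This is weaker than the assumptions of both bandwidth selection theorems in [9]. Put
$$Y_{t,n}=(X_{t,n},\dots,X_{1,n},0,0,\dots),\qquad \tilde Y_t(u)=(\tilde X_t(u),\tilde X_{t-1}(u),\dots).$$
The long-run covariance of two statistics is
$$\Gamma_u(\varphi,\varphi')=\sum_{l\in\mathbb Z}\operatorname{Cov}\big(\varphi(\tilde Y_0(u)),\varphi'(\tilde Y_l(u))\big),\qquad\Gamma_u(\varphi)=\Gamma_u(\varphi,\varphi).$$

Fix $g\in\mathcal H$ and let $G(u)=\mathbb E g(\tilde Y_0(u))$. As in [9], a weight function removes boundary effects. We take $w=\tau^2$, where $\tau\ge0$ is smooth with compact support in $(0,1)$. The risk is
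$$\mathcal R(\hat G)=\mathbb E\int_0^1(\hat G-G)^2\,w\,du .$$
We write $F=\tau G$. For a periodic function $f$ with Fourier coefficients $f_k$, put $|f|_\beta^2=\sum_k|2\pi k|^{2\beta}|f_k|^2$. The Sobolev space of order $\beta$ on $[0,1]$ is $H^\beta$, and $r_n=n^{-2\beta/(2\beta+1)}$.

Finally we fix a list of statistics. Let $\varphi_0=g$. Let $\varphi_1,\varphi_2,\dots$ run through all functions $\cos(\omega\cdot y)$ and $\sin(\omega\cdot y)$, where $\omega$ is a rational sequence with finitely many nonzero terms. Allowing repetitions, we arrange that $\|\varphi_j\|_{\mathcal H}\le j$ for $j\ge1$. Let $\mathcal S$ be the linear span of $\varphi_0,\varphi_1,\dots$.

### 2.2 Parametric families

A *model* consists of an open set $\Theta\subset\mathbb R^p$, stationary processes $\tilde X_t(\vartheta)=H(\vartheta,\varepsilon_t,\varepsilon_{t-1},\dots)$ for $\vartheta\in\Theta$, and an array $(X_{t,n})$ for each curve $\theta:[0,1]\to\Theta$. We define $\tilde Y_t(\vartheta)$ and $\Gamma_\vartheta$ as above, and put $m_\varphi(\vartheta)=\mathbb E\varphi(\tilde Y_0(\vartheta))$. The target is then $G_\theta=m_g\circ\theta$.

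**Assumption 2.3.**

1. Assumption 2.2 holds with $\tilde X_t(u)=\tilde X_t(\theta(u))$. Its constants are uniform over curves with values in a given compact set and with bounded Hölder norm of order $1/2$.
2. For each $j\ge0$, the function $m_{\varphi_j}$ is infinitely differentiable.

Define
$$\sigma_*^2(\vartheta)=\inf\{\Gamma_\vartheta(\psi):\psi\in\mathcal S,\ \nabla m_\psi(\vartheta)=\nabla m_g(\vartheta)\}.\tag{2.1}$$
This is the smallest asymptotic variance that someone who knows the model can reach with moment conditions from $\mathcal S$. Clearly $\sigma_*^2(\vartheta)\le\Gamma_\vartheta(g)$.

**Assumption 2.4 (Regularity).** There are conditional densities $p(\vartheta;y_0\mid y_1,y_2,\dots)>0$, continuously differentiable in $\vartheta$, with the following properties.

1. Given its past, $X_{t,n}$ has density $p(\theta(t/n);\cdot\mid Y_{t-1,n})$. Given its past, $\tilde X_t(\vartheta)$ has density $p(\vartheta;\cdot\mid\tilde Y_{t-1}(\vartheta))$.
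2. The score $s(\vartheta,y)=\nabla_\vartheta\log p$ has conditional mean zero. Its components lie in $\mathcal H$, with locally bounded norms. The matrix $I(\vartheta)=\mathbb E\,(ss^\top)(\vartheta,\tilde Y_0(\vartheta))$ is nonsingular.
3. The information identity $\nabla m_\varphi(\vartheta)=\Gamma_\vartheta(\varphi,s(\vartheta,\cdot))$ holds for $\varphi\in\mathcal S$.

**Proposition 2.5.** Under Assumptions 2.3 and 2.4, $\sigma_*^2=\nabla m_g^\top I^{-1}\nabla m_g$, and this function is continuous.

**Example 2.6.** Let
$$X_{t,n}=A(\theta(t/n),X_{t-1,n})+B(\theta(t/n))\,\varepsilon_t,\qquad X_{0,n}=0,$$
with $A$ and $B>0$ smooth. Suppose that, locally uniformly in $\vartheta$, all derivatives of $A$ grow at most polynomially in $x$ and $|\partial_xA|\le\rho<1$. Let $\varepsilon_t$ have all moments and a positive density $f$ such that $\log f$ is smooth with polynomially growing derivatives. Let $g$ be a polynomial in finitely many lags. If $I$ is nonsingular, then Assumptions 2.3 and 2.4 hold for $M$ large enough.

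Two special cases show the size of the possible gain.

- For $X_{t,n}=\theta(t/n)+\varepsilon_t$ and $g(y)=y_0$, we have $\Gamma_\vartheta(g)=\operatorname{Var}\varepsilon_0$, while $\sigma_*^2=1/\int (f')^2/f$.
- For $X_{t,n}=\theta(t/n)X_{t-1,n}+\varepsilon_t$ with standard Gaussian innovations and $g(y)=y_0^2$,
$$\Gamma_\vartheta(g)=\frac{2(1+\vartheta^2)}{(1-\vartheta^2)^3},\qquad\sigma_*^2(\vartheta)=\frac{4\vartheta^2}{(1-\vartheta^2)^3}.$$

## 3 Adaptive choice of statistics and bandwidth: Penalized risk estimation

Let $\ell=\lceil\log n\rceil$ and $K=\lceil n^{2/3}\rceil$. Let $e_0=1,e_1,e_2,\dots$ be the real trigonometric orthonormal basis of $L^2[0,1]$, ordered by frequency. For $i=(j,\nu)$ with $0\le j,\nu\le\ell$, form the series
$$Z^i_t=\tau(t/n)\,e_\nu(t/n)\,\varphi_j(Y_{t,n}),\qquad t=1,\dots,n.$$
We write $0$ for the index $(0,0)$, so that $Z^0$ is the tapered series of $g$. We also write $c\cdot Z=\sum_ic_iZ^i$.

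Split the frequencies $|k|\le K$ into *bands*. These are $\{0\}$ and the nonempty sets
$$\{k\in\mathbb Z:|k|\le K,\ (1+1/\ell)^m\le|k|<(1+1/\ell)^{m+1}\},\qquad m\ge0.$$
There are $O(\ell^2)$ of them. Let $B_*=\{k:K<|k|\le2K\}$.

Equip $\mathbb R^n$ with $\langle x,x'\rangle_n=n^{-1}\sum_tx_tx'_t$ and the norm $|\cdot|_n$. For a set $B$ of $N_B$ frequencies, let $P_B$ be the orthogonal projection that keeps the discrete Fourier coefficients in $B$.

The band $B_*$ is used to estimate the noise:
$$\hat\Gamma_i=\frac n{N_{B_*}}\langle P_{B_*}Z^i,Z^0\rangle_n .$$
For each band $B$, let $\hat c_B$ minimize the convex function
$$|P_B(Z^0-c\cdot Z)|_n^2+\frac{2N_B}{n}\Big(c\cdot\hat\Gamma+\frac{|c|_1}{\ell}\Big)\qquad\text{over }|c|_1\le\ell .\tag{3.1}$$
In case of ties, take the minimizer of least Euclidean norm. Put
$$\hat F=\sum_BP_B(\hat c_B\cdot Z),$$
read as a trigonometric polynomial on $[0,1]$. The estimator is $\hat G=\hat F/\tau$ on $\{\tau>0\}$.

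For $i=(j,\nu)$ and $i'=(j',\nu')$ define
$$\mu^i(u)=\tau(u)e_\nu(u)\,\mathbb E\varphi_j(\tilde Y_0(u)),\qquad \bar\Gamma_{ii'}=\int_0^1w\,e_\nu e_{\nu'}\,\Gamma_u(\varphi_j,\varphi_{j'})\,du .$$
In particular $\mu^0=F$. The ideal risk of deterministic coefficients $c=(c_B)$ is
$$\mathcal L_n(c)=\sum_B\Big[\sum_{k\in B}|c_B\cdot\mu_k-F_k|^2+\frac{N_B}{n}\,c_B^\top\bar\Gamma c_B\Big]+\sum_{|k|>K}|F_k|^2 .$$

**Theorem 3.1 (Oracle inequality).** Under Assumption 2.2 there are $C$ and $n_0$, depending only on $D,a,M,\tau$ and $\|g\|_{\mathcal H}$, such that for $n\ge n_0$,
$$\mathcal R(\hat G)\le\Big(1+\frac C\ell\Big)\inf_{\max_B|c_B|_1\le\ell}\Big\{\mathcal L_n(c)+\frac C\ell\sum_B\frac{N_B}n|c_B|_1\Big\}+\frac{C\ell^C}{n}.$$

Call $\Lambda:[0,\infty)\to\mathbb R$ a *filter* if it is bounded and locally Lipschitz, and $x\Lambda'(x)$ is bounded. The Fourier transform of any symmetric, compactly supported Lipschitz kernel is a filter. Put
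$$\mathcal M_n(F,V)=\inf_{h>0}\Big\{\sum_k\big(1-\Lambda(h|k|)\big)^2|F_k|^2+\frac Vn\sum_k\Lambda(h|k|)^2\Big\}.\tag{3.2}$$
This is the risk of the corresponding kernel smoother, at its ideal bandwidth, when $F$ is observed in white noise of variance $V/n$.

**Corollary 3.2 (No model).** Fix a filter, $\beta\ge1$ and $R>0$. Uniformly over processes that satisfy Assumption 2.2 with given constants and $|F|_\beta\le R$,
$$\mathcal R(\hat G)\le\mathcal M_n\Big(F,\int w\,\Gamma_u(g)\,du\Big)+o(r_n).$$

## 4 Adaptation to the model: Exact minimax risk

If the process happens to follow a model, the long-run variance in Corollary 3.2 is replaced by the efficiency bound of that model. The estimator stays the same. No likelihood is needed for this statement.

**Theorem 4.1 (Efficiency in every model).** Let a model satisfy Assumption 2.3. Let $\sigma^2\ge\sigma_*^2$ be a continuous function on $\Theta$, and put $V(\theta)=\int w(u)\,\sigma^2(\theta(u))\,du$. Fix a filter, $\beta\ge1$, $R>0$ and a compact set $\Theta_0\subset\Theta$. Then, uniformly over curves with values in $\Theta_0$ and $\|\theta\|_{H^\beta}\le R$,
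$$\mathcal R_\theta(\hat G)\le\mathcal M_n\big(\tau G_\theta,V(\theta)\big)+o(r_n).$$

In regular models this cannot be improved. For a curve $\theta_0\in H^\beta$ define the neighbourhood
$$\mathcal C_\delta=\big\{\theta:\ \|\theta-\theta_0\|_\infty\le\delta,\ \ \|\theta-\theta_0\|_{H^\beta}\le R,\ \ |\tau(G_\theta-G_{\theta_0})|_\beta^2\le Q\big\}.$$

**Theorem 4.2 (Exact minimax risk without knowing the model).** Let a model satisfy Assumptions 2.3 and 2.4. Let $\beta\ge1$, $Q>0$ and $\theta_0\in H^\beta$, and suppose that
$$V=\int_0^1w(u)\,\big(\nabla m_g^\top I^{-1}\nabla m_g\big)(\theta_0(u))\,du>0 .$$
Then for all sufficiently large $R$, with $r_n^*$ as in (1.1),
$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}\ \sup_{\theta\in\mathcal C_\delta}\frac{\mathcal R_\theta(\hat G)}{r_n^*}
=\lim_{\delta\downarrow0}\liminf_{n\to\infty}\ \inf_{\tilde G}\sup_{\theta\in\mathcal C_\delta}\frac{\mathcal R_\theta(\tilde G)}{r_n^*}=1 .$$
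The infimum runs over all estimators, including those that depend on the model, $\theta_0$, $\beta$, $Q$ and $R$.

**Remark 4.3.**

- The theorem applies to all regular models at once, so also to nested ones. The gain in a small model costs nothing, to first order, in a larger one.
- Time-constant unknowns of any dimension, such as $A$, $B$ and $f$ in Example 2.6, are simply part of the model. Not knowing them costs nothing either.
- The bound $R$ gives all coordinates of $\theta$ the same order of smoothness as the target. It does not enter $r_n^*$.
- The convergence is uniform over curves. It is not claimed to be uniform over models.

## 5 Conclusion

Under integrated squared error, the model-free approach to locally stationary processes can be made fully efficient. The data have to choose the statistics that are averaged as well as the amount of smoothing. The resulting estimator adapts to the smoothness, the dependence and the model, with the exact minimax constant.

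The results are first-order asymptotic, and we make no claim about small samples. The list of statistics was chosen to be universal, and a problem-specific list should be preferable in practice. The argument uses the growing number of relevant frequencies. We do not expect it to carry over to estimation at a single time point, where superefficiency is penalized [4]. Nonlinear functions of several moment curves are not treated here.

## 6 Appendix

We write $A\preceq A'$ if $A\le C\ell^CA'$, where $C$ depends only on the quantities listed in Theorem 3.1. Throughout, $n$ is large. Two technical lemmas are proved in Section 6.5.

We use the following standard facts for $\beta\ge1$; see [25]. The space $H^\beta$ embeds into the Hölder space of order $1/2$, and compactly into $C[0,1]$. Moreover
$$\|ff'\|_{H^\beta}\le C\big(\|f\|_\infty\|f'\|_{H^\beta}+\|f\|_{H^\beta}\|f'\|_\infty\big)\tag{6.1}$$
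for any two functions $f,f'\in H^\beta$. If $\Phi$ is smooth, then $u\mapsto\Phi(u,\theta(u))$ is bounded in $H^\beta$ when $\theta$ is bounded in $H^\beta$ and takes values in a fixed compact set.

### 6.1 Proof of Theorem 3.1

Identify $\mu^i$ with the vector of its values at the points $t/n$, and write $Z^i=\mu^i+\zeta^i$. Lemma 6.2 gives two bounds. For each deterministic orthogonal projection $\Pi$ of rank at most $N$,
$$\big\|\,|\Pi\zeta^i|_n\big\|_4^2\preceq N/n .\tag{6.2}$$
For some $a'\in(0,1/3]$ and each band $B$, including $B_*$,
$$\langle P_B\zeta^i,\zeta^{i'}\rangle_n=\frac{N_B}n(\bar\Gamma_{ii'}+b)+T,\qquad|b|\preceq n^{-a'},\quad\|T\|_2\preceq\frac{\sqrt{N_B}}n,\tag{6.3}$$
where $b$ is deterministic.

*Step 1: The noise estimate.* By Lemma 6.1, $\mu^i$ is periodic with Hölder constant $\preceq1$ of order $1/2$. By Jackson's theorem it is uniformly within $\preceq N^{-1/2}$ of a trigonometric polynomial of degree $N$. Taking $N=K$ gives $|P_{B_*}\mu^i|_n^2\preceq1/K$. Taking $N=\lfloor n/4\rfloor$ and using Bessel's inequality shows:

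> (A) The discrete and the continuous Fourier coefficients of $\mu^i$ at frequencies $|k|\le K$ differ by $\preceq n^{-1/2}$ in Euclidean norm.

Expand $\hat\Gamma_i$ using $Z=\mu+\zeta$. The term with two means is $\preceq n/K^2\le n^{-1/3}$. By (6.2) with $N=1$, each mixed term has $L^2$ norm $\preceq(n/K)(Kn)^{-1/2}\le K^{-1/2}$. The last term is covered by (6.3). Hence
$$\hat\Gamma_i=\bar\Gamma_{i0}+b+T,\qquad|b|\preceq n^{-a'},\quad\|T\|_2\preceq K^{-1/2},\tag{6.4}$$
with $b$ deterministic.

*Step 2: A pathwise inequality.* Fix a band $B$ and write $\hat c=\hat c_B$. Put
$$L(c)=|P_B(c\cdot Z-\mu^0)|_n^2,\qquad t_B=\frac{N_B}{n\ell},\qquad W_i=\langle P_B\zeta^i,\zeta^0\rangle_n-\frac{N_B}n\hat\Gamma_i .$$
Up to terms that do not depend on $c$, the criterion (3.1) equals
$$L(c)-2\langle P_B(c\cdot\mu),\zeta^0\rangle_n-2c\cdot W+2t_B|c|_1 .$$
So for every deterministic $c$ with $|c|_1\le\ell$,
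$$L(\hat c)\le L(c)+2\langle P_B((\hat c-c)\cdot\mu),\zeta^0\rangle_n+2(\hat c-c)\cdot W+2t_B(|c|_1-|\hat c|_1).$$

Let $\Pi$ project onto the span of the vectors $P_B\mu^i$, and put $U=|\Pi\zeta^0|_n$. The inner product above is at most
$$U\,|P_B((\hat c-c)\cdot\mu)|_n\le U\Big(L(\hat c)^{1/2}+L(c)^{1/2}+|\hat c-c|_1\max_i|P_B\zeta^i|_n\Big).$$
Let $S=\max_i(|W_i|+U|P_B\zeta^i|_n)$. We use $2UL^{1/2}\le L/\ell+\ell U^2$ and
$$|\hat c-c|_1S\le t_B(|\hat c|_1+|c|_1)+2\ell(S-t_B)_+ .$$
This gives
$$(1-1/\ell)L(\hat c)\le(1+1/\ell)L(c)+4t_B|c|_1+2\ell U^2+4\ell(S-t_B)_+ .\tag{6.5}$$

*Step 3: Expectations.* The rank of $\Pi$ is at most $(\ell+1)^2$, so $\|U\|_4^2\preceq1/n$. In $W_i$ the terms $\bar\Gamma_{i0}$ from (6.3) and (6.4) cancel. Since $N_B\le2K$, it follows from (6.2)–(6.4) that $S\le b+S'$, where
$$b\preceq n^{-a'}N_B/n\ \text{ is deterministic},\qquad\mathbb E(S')^2\preceq N_B/n^2 .$$
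For large $n$ we have $b\le t_B/2$. As $(x-y)_+\le x^2/(4y)$ for $y>0$,
$$\mathbb E(S-t_B)_+\le\frac{\mathbb E(S')^2}{2t_B}\preceq\frac1n .$$

Next, expand $L(c)$ using $Z=\mu+\zeta$. Bound the mixed term by (6.2) with $N=1$, and the noise term by (6.3). For the errors in (6.3), use $|c|_1\le\ell$ and $2xy\le x^2+y^2$. We obtain
$$\mathbb EL(c)\le(1+1/\ell)\,|P_B(c\cdot\mu-\mu^0)|_n^2+\frac{N_B}nc^\top\bar\Gamma c+2t_B|c|_1+\frac{C\ell^C}n .$$

*Step 4: Summation.* Take expectations in (6.5) and sum over the $O(\ell^2)$ bands. We have $\mathcal R(\hat G)\le\mathbb E\int(\hat F-F)^2$. By (A), passing between discrete and continuous Fourier coefficients costs a factor $1+1/\ell$ and an additive term $\preceq1/n$. The frequencies $|k|>K$ contribute $\sum_{|k|>K}|F_k|^2$. This proves the theorem. ∎

### 6.2 Proof of Theorem 4.1 and Corollary 3.2

Take any admissible curves $\theta_n$ and any bandwidths $h_n>0$. It suffices to bound $\mathcal R_{\theta_n}(\hat G)$, along a subsequence, by the expression in braces in (3.2) at $h_n$, plus $o(r_n)$. By the compact embedding we may assume that $\theta_n\to\theta_0$ uniformly, where $\|\theta_0\|_{H^\beta}\le R$.

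Put $\Omega=n^{1/(2\beta+1)}$, so that $r_n=\Omega/n=\Omega^{-2\beta}$. Fix $\eta,\eta'\in(0,1)$.

*Step 1: A nearly efficient statistic.* There is a finite sum $\psi_u=\sum_l\pi_l(u)\psi^{(l)}$, with $\psi^{(l)}\in\mathcal S$ and trigonometric polynomials $\pi_l$, such that for all $u\in\operatorname{supp}\tau$,
$$\Gamma_{\theta_0(u)}(\psi_u)\le\sigma^2(\theta_0(u))+\eta',\qquad\big|(\nabla m_{\psi_u}-\nabla m_g)(\theta_0(u))\big|\le\eta'.\tag{6.6}$$

To see this, fix $u$. By (2.1), some element of $\mathcal S$ satisfies both inequalities at $u$ with $\eta'/4$ in place of $\eta'$. The functions $\sigma^2$, $\nabla m_\psi$ and $\vartheta\mapsto\Gamma_\vartheta(\psi)$ are continuous, the last by Lemma 6.1. So the same element works with $\eta'/2$ in a neighbourhood of $u$. Take a finite subcover and a subordinate partition of unity. The left sides in (6.6) are convex in $\psi_u$, so the resulting combination satisfies both inequalities with $\eta'/2$. Finally, approximate the partition of unity uniformly on $\operatorname{supp}\tau$ by trigonometric polynomials.

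For large $n$ the series $\tau(t/n)\psi_{t/n}(Y_{t,n})$ equals $b\cdot Z$, where the vector $b$ does not depend on $n$. By (6.6) and uniform continuity,
$$b^\top\bar\Gamma b\le V(\theta_n)+C\eta'+o(1).\tag{6.7}$$

*Step 2: Its mean agrees with $F$ at high frequencies.* Let
$$\Phi(u,\vartheta)=\tau(u)\,(m_{\psi_u}-m_g)(\vartheta).$$
This function is smooth. We have $b\cdot\mu=F+\Delta_n$ with $\Delta_n(u)=\Phi(u,\theta_n(u))$. Put $\Delta_0(u)=\Phi(u,\theta_0(u))$. Then
$$\Delta_n-\Delta_0=A_n^\top(\theta_n-\theta_0),\qquad A_n(u)=\int_0^1\nabla_\vartheta\Phi\big(u,\theta_0(u)+t(\theta_n-\theta_0)(u)\big)\,dt .$$
The functions $A_n$ are bounded in $H^\beta$, and $\|A_n\|_\infty\le C\eta'+o(1)$ by (6.6). Since $\|\theta_n-\theta_0\|_\infty\to0$, inequality (6.1) gives
$$|\Delta_n-\Delta_0|_\beta\le C\eta'+o(1),$$
where $C$ does not depend on $\psi$. The function $\Delta_0$ is a fixed element of $H^\beta$, so $\sum_{|k|>\eta\Omega}|\Delta_{0,k}|^2=o(r_n)$. Therefore
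$$\sum_{|k|>\eta\Omega}|\Delta_{n,k}|^2\le\big(C\eta^{-2\beta}(\eta')^2+o(1)\big)\,r_n .\tag{6.8}$$

*Step 3: The oracle.* Let $k_B$ be the smallest absolute frequency in $B$. Choose
$$c_B=\begin{cases}\text{the unit vector with index }0,&k_B\le\eta\Omega,\\ \Lambda(h_nk_B)\,b,&\eta\Omega<k_B\le\Omega/\eta,\\ 0,&k_B>\Omega/\eta .\end{cases}$$

The low bands have no bias and contribute at most $(C\eta+o(1))r_n$ to $\mathcal L_n(c)$. Since $|F|_\beta\le C$, the high bands and the frequencies beyond $K$ contribute at most $C\eta^{2\beta}r_n$.

Let $\mathcal K$ be the union of the middle bands. It has at most $C\Omega/\eta$ elements, and $\sum_{\mathcal K}|F_k|^2\le C\eta^{-2\beta}r_n$. Put $\lambda_k=\Lambda(h_n|k|)$. Because $x\Lambda'(x)$ is bounded, $|\lambda_k-\Lambda(h_nk_B)|\le C/\ell$ for $k\in B$. By (6.7) and (6.8), the middle bands contribute at most
$$\sum_{\mathcal K}(1-\lambda_k)^2|F_k|^2+\frac{V(\theta_n)}n\sum_{\mathcal K}\lambda_k^2+(C_\eta\,\eta'+o(1))\,r_n .$$

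For fixed $\eta$ and $\eta'$, all these terms are $O(r_n)$, and the penalty in Theorem 3.1 is $O(r_n/\ell)$. Apply Theorem 3.1. Let $n\to\infty$, then $\eta'\to0$, then $\eta\to0$. This proves Theorem 4.1.

For Corollary 3.2, use Step 3 alone, with $b$ the unit vector with index $0$ and $\Delta_n=0$. ∎

### 6.3 Proof of Theorem 4.2

Define $\Omega$, of exact order $n^{1/(2\beta+1)}$, by
$$Q(2\pi\Omega)^{-2\beta}=\frac Vn\cdot\frac{2\beta\,\Omega}{(\beta+1)(2\beta+1)}.\tag{6.9}$$
A direct calculation gives
$$r_n^*=\frac Vn\cdot\frac{2\beta\,\Omega}{\beta+1}.$$
Fix $\eta\in(0,1/4)$. Write $F_\theta=\tau G_\theta$.

*Upper bound.* By Proposition 2.5, Theorem 4.1 applies with $\sigma^2=\sigma_*^2$. Take $h=1/\Omega$ and
$$\Lambda(x)=\min\big\{1,\ (1-x^\beta)_+/(1-\eta^\beta)\big\}.$$
Then $0\le1-\Lambda(x)\le x^\beta$ for all $x$, and $\Lambda(x)=1$ for $x\le\eta$.

Split $F_\theta=F_{\theta_0}+(F_\theta-F_{\theta_0})$. The fixed function $F_{\theta_0}\in H^\beta$ contributes $o(\Omega^{-\beta})$ to the norm of the bias. So on $\mathcal C_\delta$ the squared bias is at most $(1+o(1))Q(2\pi\Omega)^{-2\beta}$. The variance term is at most
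$$\frac{1+o(1)}{(1-\eta^\beta)^2}\cdot\frac{V(\theta)}n\cdot\frac{4\beta^2\,\Omega}{(\beta+1)(2\beta+1)} .$$
Moreover $\sup_{\mathcal C_\delta}|V(\theta)-V|\to0$ as $\delta\to0$. By (6.9), the first limit in the theorem is at most $(1-\eta^\beta)^{-2}$, and hence at most $1$.

It remains to show that the second limit is at least $1$.

*Lower bound, Step 1: The prior.* Choose a smooth $v:[0,1]\to\mathbb R^p$, with compact support in $(0,1)$, such that $v^\top I(\theta_0)v\le1$ and
$$\alpha:=\tau\,\nabla m_g(\theta_0)^\top v\quad\text{satisfies}\quad(1-\eta)V\le\int\alpha^2\le V .$$
Such a $v$ is obtained by cutting off and smoothing $(I^{-1}\nabla m_g)(\theta_0)/(\sigma_*(\theta_0)+\eta'')$ for a small $\eta''>0$. Note that $\|v\|_\infty$ has a bound that does not depend on $\eta$.

Let $j$ run over the basis functions $e_j$ whose frequency $k(j)$ lies in $[\eta\Omega,\Omega)$. Put
$$\kappa_j^2=\frac1n\Big[\Big(\frac\Omega{k(j)}\Big)^\beta-1\Big],\qquad z=\sum_jx_je_j,\qquad x_j=\kappa_jT_j,\qquad\theta_z=\theta_0+vz .$$
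The $T_j$ are i.i.d. and centred, with a smooth compactly supported density. They have variance at most $1-\eta$ and Fisher information $J\in[1,1+2\eta]$. A smoothly truncated normal density has these properties.

On the whole support of the prior, with constants depending on $\eta$,
$$\|z\|_\infty\le C\Omega n^{-1/2}\to0,\qquad\|z\|_{H^\beta}\le C,\qquad\textstyle\int z^2\le Cr_n .\tag{6.10}$$

*Step 2: The prior concentrates on $\mathcal C_\delta$.* By (6.9) and a Riemann sum,
$$\sum_j(2\pi k(j))^{2\beta}\kappa_j^2\le Q/V+o(1).$$
Let $\pi$ be a fixed trigonometric polynomial. Uniformly in $j$,
$$|\pi e_j|_\beta^2=(2\pi k(j))^{2\beta}\Big(\int\pi^2+o(1)\Big).$$
Also $|\pi z|_\beta^2$ is a quadratic form in the $T_j$ with $O(\Omega)$ nonzero coefficients, each of size $O(1/\Omega)$. Its variance therefore tends to zero, and
$$|\pi z|_\beta^2\le(1-\eta)\frac QV\int\pi^2+o_P(1).\tag{6.11}$$
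Trigonometric polynomials are dense in the periodic space $H^\beta$. By (6.1) and (6.10), inequality (6.11) thus extends to $\pi=\alpha$.

Write $F_{\theta_z}-F_{\theta_0}=\alpha z+Az$, where
$$A=\tau\int_0^1\big(\nabla m_g(\theta_0+tvz)-\nabla m_g(\theta_0)\big)^\top v\,dt .$$
Here $\|A\|_\infty\to0$ and $\|A\|_{H^\beta}\le C$, so $|Az|_\beta\to0$ by (6.1). Hence
$$|F_{\theta_z}-F_{\theta_0}|_\beta^2\le(1-\eta)Q+o_P(1).$$
Similarly, (6.1) and (6.11) with $\pi=1$ give $\|vz\|_{H^\beta}\le R_0+o_P(1)$, where $R_0$ does not depend on $\eta$. So for $R>R_0$ and every $\delta>0$, the prior probability of $\mathcal C_\delta$ tends to one.

By (6.10), all functions $F_{\theta_z}$ lie in an $L^2$ ball around $F_{\theta_0}$ of squared radius $Cr_n$. Given an estimator $\tilde G$, let $\tilde F$ be the projection of $\tau\tilde G$ onto this ball. The projection does not increase the loss at any $\theta_z$, and it makes the loss at most $4Cr_n$. Consequently
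$$\sup_{\theta\in\mathcal C_\delta}\mathcal R_\theta(\tilde G)\ge\mathbb E\int(\tilde F-F_{\theta_z})^2-o(r_n),\tag{6.12}$$
where $\mathbb E$ now includes the prior.

*Step 3: The Bayes risk.* Let $\partial_c=\sum_jc_j\,\partial/\partial x_j$, and let $\Psi$ be the joint density of the data and $(x_j)$. Integration by parts and the Cauchy–Schwarz inequality give van Trees' inequality: for almost every $u$,
$$\big(\mathbb E\,\partial_cF_{\theta_z}(u)\big)^2\le\mathbb E\big(\tilde F(u)-F_{\theta_z}(u)\big)^2\cdot\mathbb E(\partial_c\log\Psi)^2 .$$

The derivative of the log-likelihood is the martingale
$$\sum_t\Big(\sum_jc_je_j(t/n)\Big)\,v(t/n)^\top s(\theta_z(t/n),Y_{t,n}).$$
By Lemma 6.1 and the continuity of $I$, the second moment of $v^\top s$ in each summand is at most $1+o(1)$, uniformly. The $e_j$ are orthonormal for $\langle\cdot,\cdot\rangle_n$, and the martingale is orthogonal to the score of the prior. Hence
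$$\mathbb E(\partial_c\log\Psi)^2\le(1+o(1))\sum_jc_j^2\,(n+J\kappa_j^{-2}).$$
Also, uniformly in $u$,
$$\partial_cF_{\theta_z}(u)=(\alpha(u)+o(1))\sum_jc_je_j(u).$$

Choose $c_j=e_j(u)/(n+J\kappa_j^{-2})$. The squares of the two basis functions of one frequency add up to $2$, and
$$\frac1{n+J\kappa_j^{-2}}\ge\frac{1-(k(j)/\Omega)^\beta}{Jn}.$$
Integrating over $u$, we obtain
$$\mathbb E\int(\tilde F-F_{\theta_z})^2\ge(1-o(1))\,\frac{\int\alpha^2}{Jn}\cdot2\sum_{\eta\Omega\le k<\Omega}\big(1-(k/\Omega)^\beta\big)\ge(1-C\eta-o(1))\,r_n^*,$$
with an absolute constant $C$. Insert this into (6.12) and let $\eta\to0$. ∎

### 6.4 Proofs for Section 2

*Proof of Proposition 2.5.* Fix $\vartheta$ and omit it from the notation. The scores are martingale differences, so $\Gamma(s,s^\top)=I$. Every $\psi$ admitted in (2.1) satisfies $\Gamma(\psi,s)=\nabla m_g$. The Cauchy–Schwarz inequality for the nonnegative form $\Gamma$ gives $\sigma_*^2\ge\nabla m_g^\top I^{-1}\nabla m_g$.

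For the converse we approximate each component $s_l$ by elements of $\mathcal S$. Let $t_N$ be the triangular wave of period $2\pi N$ with $t_N(x)=x$ for $|x|\le\pi N/2$. Put
$$T_Ny=(t_N(y_0),\dots,t_N(y_N),0,0,\dots).$$
Since $t_N$ is $1$-Lipschitz and vanishes at $0$, we have $\|s_l\circ T_N\|_{\mathcal H}\le\|s_l\|_{\mathcal H}$. By dominated convergence, $s_l(T_N\tilde Y_0)\to s_l(\tilde Y_0)$ in $L^2$.

The function $s_l\circ T_N$ is continuous and periodic in its $N+1$ variables. Its Fejér means belong to $\mathcal S$ and converge to it uniformly. They are averages of translates, with weights that concentrate at zero. So those of high order have $\mathcal H$ norm at most $2\|s_l\|_{\mathcal H}+1$.

We thus find $\psi_l^N\in\mathcal S$, bounded in $\mathcal H$, with $\psi_l^N(\tilde Y_0)\to s_l(\tilde Y_0)$ in $L^2$. By (6.13) below, $\Gamma(\psi^N_l-s_l)\to0$. The matrix with columns $\nabla m_{\psi^N_l}=\Gamma(\psi^N_l,s)$ therefore converges to $I$. For large $N$ we can solve $\sum_lc_l\nabla m_{\psi_l^N}=\nabla m_g$, and the solutions converge to $I^{-1}\nabla m_g$. The long-run variance of $\sum_lc_l\psi_l^N$ then converges to $\nabla m_g^\top I^{-1}\nabla m_g$.

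Finally, $I$ is continuous. This follows from Lemma 6.1, the continuity of $s$ in $\vartheta$ and dominated convergence. ∎

*Verification of Example 2.6.* Work on a compact set of parameters. Two solutions with the same parameter and innovations approach each other by a factor $\rho$ in each step. So the chain $X^N_t(\vartheta)$, started from $0$ at time $-N$, converges in every $L^q$ to a stationary solution, and $\delta(k)=O(\rho^k)$.

Each $\vartheta$-derivative of $X^N_t$ satisfies a linear recursion with coefficient $\partial_xA$. Its forcing term is polynomially bounded in $\varepsilon_t$, $X^N_{t-1}$ and the derivatives of lower order. By induction on the order, all derivatives are bounded in every $L^q$, uniformly in $N$ and $t$.

It follows that, for $\varphi\in\mathcal S$, all derivatives of $\vartheta\mapsto\mathbb E\varphi(Y_0^N(\vartheta))$ are bounded uniformly in $N$. By the Arzelà–Ascoli theorem, $m_\varphi$ is smooth and the gradients converge. It also follows that $\tilde X_0(\vartheta)$ is Lipschitz in $L^q$. Comparing the recursions gives
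$$\|X_{t,n}-\tilde X_t(t/n)\|_q\le C\rho^t+C\sum_k\rho^k(k/n)^{1/2}\le Ct^{-1/2}.$$
This proves Assumption 2.3.

The score is a smooth function of $(y_0,y_1)$ with polynomially growing derivatives, so its components lie in $\mathcal H$. It is conditionally centred because $\int f'=\int(xf)'=0$. Differentiating the joint density of the chain gives
$$\nabla\,\mathbb E\varphi(Y_0^N)=\sum_{k=0}^{N-1}\mathbb E\big[\varphi(Y_0^N)\,s(\vartheta,Y^N_{-k})\big].$$
The $k$-th term is $O(\rho^k)$, uniformly in $N$. Indeed, the score is centred, and $\varphi(Y_0^N)$ is within $O(\rho^k)$ in $L^2$ of a function of $\varepsilon_{-k+1},\dots,\varepsilon_0$. Let $N\to\infty$. Scores at later times are uncorrelated with $\varphi(\tilde Y_0)$, so the limit is the information identity. ∎

### 6.5 Technical lemmas

**Lemma 6.1.** Let Assumption 2.2 hold, and let $\|\varphi\|_{\mathcal H}\le1$ and $u_0>0$. Then for all $u,v$ and all $t\ge u_0n$,
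$$\|\varphi(\tilde Y_0(u))\|_4\le C,\qquad\|\varphi(\tilde Y_0(u))-\varphi(\tilde Y_0(v))\|_4\le C|u-v|^{1/2},$$
$$\|\varphi(Y_{t,n})-\varphi(\tilde Y_t(t/n))\|_4\le Cn^{-1/2}.$$
The dependence measure of $\varphi(\tilde Y_t(u))$ in $L^4$ is bounded by a sequence $\delta'(k)$ with $\sum_{k\ge L}\delta'(k)\le C(1+L)^{-\min(a,1)}$.

For any $\varphi\in\mathcal H$,
$$\Gamma_u(\varphi)^{1/2}\le\sum_{k\ge0}\min\big\{\|\varphi(\tilde Y_0(u))\|_2,\ \|\varphi\|_{\mathcal H}\,\delta'(k)\big\}.\tag{6.13}$$
Under Assumption 2.3, $\vartheta\mapsto\Gamma_\vartheta(\varphi,\varphi')$ is continuous for $\varphi,\varphi'\in\mathcal H$.

*Proof.* Let $Y,Y'$ be random sequences whose coordinates are bounded in $L^q$. Hölder's and Minkowski's inequalities give
$$\|\varphi(Y)-\varphi(Y')\|_4\le C\sum_i(1+i)^{-2}\|Y_i-Y_i'\|_q .$$
This yields the first two bounds. For the third, the $i$-th coordinates differ by at most $C((1+i)/n)^{1/2}$ if $i\le t/2$, and by at most $C$ otherwise. For the dependence measure, take
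$$\delta'(k)=C\sum_{i\le k}(1+i)^{-2}\delta(k-i).$$

Let $\mathcal D_j=\mathbb E(\cdot\mid\varepsilon_j,\varepsilon_{j-1},\dots)-\mathbb E(\cdot\mid\varepsilon_{j-1},\dots)$. Then
$$\|\mathcal D_{t-k}\varphi(\tilde Y_t(u))\|_4\le\|\varphi\|_{\mathcal H}\,\delta'(k).$$
These projections are orthogonal and sum to the centred variable. This gives (6.13). It also bounds covariances at lag $l$ by a multiple of $\sum_k\delta'(k)\delta'(k+|l|)$, whose sum over $|l|\ge L$ is $O(L^{-\min(a,1)})$.

Applied to linear curves, Assumption 2.3 shows that $\tilde X_0(\vartheta)$ is continuous in $L^q$. So each covariance is continuous in $\vartheta$, and the tails of the series are locally uniformly small. ∎

**Lemma 6.2.** Under Assumption 2.2, the bounds (6.2) and (6.3) hold.

*Proof.* For $i=(j,\nu)$ let
$$\xi^i_t=\tau(t/n)e_\nu(t/n)\big\{\varphi_j(\tilde Y_t(t/n))-\mathbb E\varphi_j(\tilde Y_t(t/n))\big\}.$$
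By Lemma 6.1, $\big\|\,|\zeta^i-\xi^i|_n\big\|_4\preceq n^{-1/2}$. It therefore suffices to prove both bounds with $\xi$ in place of $\zeta$.

*Linear forms.* Write $\xi_t=\sum_k\mathcal D_{t-k}\xi_t$ and apply Burkholder's inequality for each $k$. This gives
$$\Big\|\sum_tb_t\xi_t\Big\|_4\preceq|b|_2\tag{6.14}$$
for deterministic $b\in\mathbb R^n$. Expanding in an orthonormal basis of the range of $\Pi$ proves (6.2).

*Fluctuation of quadratic forms.* Let $A$ be a symmetric matrix with rows $A_t$, and let $\xi,\xi'$ be two of the series. Replace $\varepsilon_k$ by an independent copy. By the Cauchy–Schwarz inequality and (6.14), $\xi^\top A\xi'$ changes in $L^2$ by
$$\preceq\sum_{t\ge k}\delta'(t-k)\,|A_t|_2 .$$
The Efron–Stein inequality and Young's inequality give $\operatorname{Var}(\xi^\top A\xi')\preceq\sum_t|A_t|_2^2$. For $A=P_B/n$ the right side is $N_B/n^2$.

*Mean of quadratic forms.* We have
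$$\mathbb E\langle P_B\xi^i,\xi^{i'}\rangle_n=\frac1{n^2}\sum_{k\in B}\sum_{t,l}\operatorname{Cov}(\xi^i_t,\xi^{i'}_{t+l})\,e^{2\pi\mathrm ikl/n}.$$
Fix $k$ and consider $n^{-1}\sum_{t,l}$. Let $L=n^{1/6}$.

- The lags $|l|>L$ contribute $\preceq L^{-\min(a,1)}$.
- For $|l|\le L$, replacing the exponential by $1$ costs $\preceq KL/n$ in total, since $|k|\le2K$.
- Replacing the time argument $(t+l)/n$ by $t/n$, and then the average over $t$ by an integral, costs $\preceq(L/n)^{1/2}$ for each lag.

Restoring the lags $|l|>L$ yields $\bar\Gamma_{ii'}$. The total error is $\preceq n^{-a'}$ with $a'=\min(a,1)/6$. This proves (6.3). ∎
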